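\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\Osh{{\mathcal O}}
\def\dv{\operatorname{div}}

\begin{document}
\title[Calabi-Yau hypersurfaces in toric varieties]
{A short proof of the Calabi-Yau criterion\\ for hypersurfaces in
$\qq$-Fano toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani, Comparin and Guilbot proved that a general anticanonical
hypersurface with canonical Newton polytope in a $\qq$-Fano toric variety
with canonical singularities is a Calabi-Yau variety. We derive this
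theorem from the direct image of one exact sequence on a toric resolution.
The argument needs neither a study of the hypersurface along the toric
strata nor adjunction theory on singular varieties, and it applies in any
projective toric variety.
\end{abstract}

\maketitle

\section*{Introduction}

Batyrev's mirror construction \cite{Ba94} starts from the fact that a general
anticanonical hypersurface of a Gorenstein toric Fano variety is Calabi-Yau.
In order to treat this construction together with that of Berglund, H\"ubsch
and Krawitz, Artebani, Comparin and Guilbot \cite[Theorem 1]{ACG} extended the
statement to $\qq$-Fano toric varieties $X$ with canonical singularities and to
hypersurfaces $D\subset X$ whose Newton polytope is canonical, that is, has the
origin as its only interior lattice point. In this setting $D$ need not be
Cartier or quasismooth, and it moves in a linear system which may have base
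points.

The proof in \cite{ACG} has several stages. Irreducibility and well-formedness
are read off from the toric strata contained in $D$. Normality is checked in
Cox coordinates with Serre's criterion and then descended to the quotient.
The discrepancies of the pair $(X,D)$ are computed on a log resolution and
transferred to $D$ by a comparison theorem, and adjunction on singular
varieties gives the triviality of $K_D$. Later work of Batyrev describes all
Newton polytopes whose nondegenerate hypersurfaces have a Calabi-Yau model.
In \cite[Theorem 2.23]{Ba17} this rests on Ishii's minimal model theorem
\cite{Is} and on inversion of adjunction, while in \cite{Ba20} normality and
adjunction for the model are again established in a separate step.

The aim of this note is to replace all these stages by a single one. We prove
the theorem in the following form.

\begin{introthm}\label{cy}
Let $X$ be a projective toric variety of dimension $n\geq 2$ and let $A$ be a
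set of lattice points of its anticanonical polytope whose convex hull $\Delta$
contains the origin in its interior. Then, for general $\alpha_u\in\cc^*$, the
anticanonical hypersurface $D\subset X$ defined by
$f=\sum_{u\in A}\alpha_u\chi^u$ is a Calabi-Yau variety.
\end{introthm}

This contains \cite[Theorem 1]{ACG}, which is the case where $X$ is $\qq$-Fano
with canonical singularities and $\Delta$ is canonical. As in
\cite[Remark 2.3]{ACG}, the support $A$ may be any set of lattice points of
$\Delta$ which includes the vertices.

The idea is as follows. On a suitable toric resolution $\pi:Y\to X$ the
polynomial $f$ defines a smooth hypersurface $S$. The hypothesis on $\Delta$
makes $K_Y+S$ linearly equivalent to an effective exceptional divisor, so the
direct image of the adjunction sequence of $S$ is the ideal sequence of $D$.
Hence
\[
\Osh_D=\pi_*\Osh_S\cong\pi_*\omega_S.
\]
The first equality says that $D$ is reduced and normal. The second
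isomorphism says that $K_D$ is trivial and that the singularities are
canonical. Apart from Bertini's theorem and adjunction on the smooth variety
$Y$, we only use toric resolution and the cohomology of the structure sheaf
and of the canonical sheaf of a toric variety. The latter is elementary, and
it also enters the last step of the proof in \cite{ACG}.

The two tools are borrowed. The model $S$ is due to Khovanski\u{\i}
\cite{Kh77}, and it appears, with the same exceptional divisor, in
\cite[Proposition 2.6]{ACG}. Taking the direct image of the adjunction sequence
is the method of Ein and Lazarsfeld \cite[Proposition 3.1]{EL} for divisors in
smooth varieties; a similar surjectivity argument proves the connectedness
theorem of Shokurov and Koll\'ar \cite[\S 5.4]{KM}. Our contribution is to
observe that the method applies directly to the Weil divisor $D$, before
anything is known about its regularity, and that it then does the work of all
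the stages listed above.

Section \ref{background} fixes the notation and recalls the cohomological
facts. In Section \ref{sec-hyp} we construct $S$ and compute the direct image.
Section \ref{sec-cy} contains the proof of Theorem \ref{cy}, an example and a
converse.

\section{Toric background}\label{background}

\subsection{Toric varieties}
We work over $\cc$. Let $M,N$ be dual lattices of rank $n\geq 2$ and let $X$ be
the projective toric variety, with torus $T$, of a fan $\Sigma$ in $N_\rr$.
We write $n_1,\dots,n_r$ for the primitive generators of the rays of $\Sigma$
and $D_1,\dots,D_r$ for the invariant prime divisors, and we fix the canonical
divisor $K_X=-\sum_iD_i$. The {\em anticanonical polytope} is
\[
\Theta=\{m\in M_\rr:\ \langle m,n_i\rangle\geq -1 \text{ for } i=1,\dots,r\}.
\]
The same choice of canonical divisor is made on every toric variety, and the
sheaves of Weil divisors are viewed as subsheaves of the function field.

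A normal projective variety $Z$ is {\em Calabi-Yau} if $K_Z\sim 0$,
$H^i(Z,\Osh_Z)=0$ for $0<i<\dim Z$, and $Z$ has canonical singularities. The
last condition means that $K_{Z'}=\rho^*K_Z+F$, with $F$ effective and
exceptional, for one resolution $\rho:Z'\to Z$, and hence for all of them
\cite[\S 2.3]{KM}.

\subsection{Cohomology}
The following facts are standard \cite[\S 3.5, \S 4.4]{Fu}. We recall the
argument, which is a matter of convexity.

\begin{lemma}\label{van}
Let $\pi:Y\to X$ be the morphism given by a smooth refinement of $\Sigma$. Then
\begin{enumerate}[i)]
\item $\pi_*\Osh_Y(K_Y)=\Osh_X(K_X)$ and $R^i\pi_*\Osh_Y(K_Y)=0$ for $i>0$;
\item $H^i(X,\Osh_X)=0$ for $i>0$ and $H^i(X,\Osh_X(K_X))=0$ for $i<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a smooth fan with support $C$, the part of degree $m\in M$ of the $i$-th
cohomology of the canonical sheaf is $\tilde H^{i-1}(V_m,\cc)$. Here $V_m$ is
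the union, over all cones, of the convex hulls of their primitive generators
$v$ with $\langle m,v\rangle\leq 0$ \cite[Theorem 9.1.3]{CLS}. The set
$W_m=\{y\in C\setminus\{0\}:\langle m,y\rangle\leq 0\}$ deformation retracts
onto $V_m$: shrink to zero the coordinates of $y$ along the other generators,
then rescale.

Over the affine chart $U_\sigma\subset X$ we have $C=\sigma$, so $W_m$ is
convex. It is empty exactly when $m$ is positive on $\sigma\setminus\{0\}$,
that is, when $\chi^m$ is a section of $\Osh_X(K_X)$ on $U_\sigma$. This proves
i). For $C=N_\rr$ the set $W_m$ is contractible or homotopy equivalent to an
$(n-1)$-sphere, so $H^i(Y,\Osh_Y(K_Y))=0$ for $i<n$. By i) the same holds on
$X$. The assertion on $\Osh_X$ is a case of Demazure's vanishing
\cite[Theorem 9.2.3]{CLS}.
\end{proof}

\section{Anticanonical hypersurfaces}\label{sec-hyp}

Fix a nonempty set $A\subseteq\Theta\cap M$ with convex hull $\Delta$, and let
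$f=\sum_{u\in A}\alpha_u\chi^u$ have general coefficients. The anticanonical
hypersurface defined by $f$ is the effective Weil divisor
\[
D=\dv_X(f)-K_X,
\]
whose equation in Cox coordinates is
$\sum_u\alpha_u\prod_ix_i^{\langle u,n_i\rangle+1}=0$. We regard $D$ as the
subscheme of $X$ with ideal sheaf $\Osh_X(-D)=f\,\Osh_X(K_X)$.

\subsection{A smooth model}\label{model}
For $y\in N_\rr$ put
\[
h(y)=\min_{u\in A}\langle u,y\rangle .
\]
Cut the cones of $\Sigma$ into the regions where this minimum is attained by a
fixed $u$, and refine the result to a smooth projective fan
\cite[Theorem 11.1.9]{CLS}. We obtain a resolution $\pi:Y\to X$ which is an
isomorphism over $T$. Let $v$ run over the primitive generators of the rays of
the new fan, let $B_v\subset Y$ be the corresponding prime divisors, and set
\[
H=-\sum_v h(v)B_v,\qquad S=\dv_Y(f)+H,\qquad
E=K_Y+H=\sum_v\bigl(-1-h(v)\bigr)B_v .
\]

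For $u\in A$ the divisor
$\dv_Y(\chi^u)+H=\sum_v(\langle u,v\rangle-h(v))B_v$ is effective, and it misses
the affine chart of any cone on which $h=\langle u,\cdot\,\rangle$. These
divisors therefore span a linear system without base points. Its general member
$S$ contains no $B_v$, and by Bertini's theorem
\cite[Corollary III.10.9]{Ha} it is smooth, though possibly disconnected.
Since $E-S=K_Y-\dv_Y(f)$, restriction to $S$ gives an exact sequence
\begin{equation}\label{adj}
0\longrightarrow f\,\Osh_Y(K_Y)\longrightarrow \Osh_Y(E)\longrightarrow
\Osh_S(E)\longrightarrow 0,
\end{equation}
and $\Osh_S(E)\cong\omega_S$ by adjunction on $Y$.

\subsection{The direct image}

\begin{proposition}\label{push}
Assume that the origin is an interior point of $\Delta$. Then $E$ is effective
and the natural maps give isomorphisms
\[
\Osh_D\xrightarrow{\ \sim\ }\pi_*\Osh_S\xrightarrow{\ \sim\ }\pi_*\Osh_S(E).
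\]
\end{proposition}

\begin{proof}
By assumption each $h(v)$ is a negative integer, so $E$ is effective. Since
$A\subseteq\Theta$ we also have $h(n_i)\geq-1$, hence $h(n_i)=-1$ and $E$ is
$\pi$-exceptional. As $X$ is normal, it follows that $\pi_*\Osh_Y(E)=\Osh_X$.
By Lemma \ref{van} i) the direct image of \eqref{adj} is then the exact
sequence
\[
0\longrightarrow f\,\Osh_X(K_X)\longrightarrow\Osh_X\longrightarrow
\pi_*\Osh_S(E)\longrightarrow 0,
\]
whose first term is the ideal of $D$. The surjection in it is the composite
\[
\Osh_X\longrightarrow\pi_*\Osh_S\longrightarrow\pi_*\Osh_S(E),
\]
and here the second arrow is injective, because $S$ is reduced and has no
component contained in $E$. So the second arrow is bijective, and the first one
is surjective with kernel the ideal of $D$.
\end{proof}

\section{The Calabi-Yau property}\label{sec-cy}

\begin{proof}[Proof of Theorem \ref{cy}]
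The exact sequence $0\to\Osh_X(K_X)\xrightarrow{f}\Osh_X\to\Osh_D\to0$ and
Lemma \ref{van} ii) give
\[
H^0(D,\Osh_D)=\cc,\qquad H^i(D,\Osh_D)=0\quad\text{for } 0<i<n-1 .
\]

By Proposition \ref{push}, $\pi$ restricts to a morphism $\rho:S\to D$ with
$\rho_*\Osh_S=\Osh_D$. In particular $H^0(S,\Osh_S)=\cc$, so the smooth
scheme $S$ is irreducible. The ring of any nonempty affine open subset of $D$ is
the ring of regular functions on an open subset of $S$, hence an integrally
closed domain. Thus $D$ is a normal variety. Moreover $\rho$ is a resolution of
$D$, being an isomorphism over $D\cap T=S\cap T\neq\emptyset$.

The effective divisor $F=E|_S$ is a canonical divisor of $S$, and
$\rho_*\Osh_S=\rho_*\Osh_S(F)$ by Proposition \ref{push}. Since $D$ is normal,
$\rho$ is an isomorphism over an open set $U\subseteq D$ whose complement has
codimension at least two. On $\rho^{-1}(U)$ we then have $\Osh_S=\Osh_S(F)$, so
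$F$ does not meet $\rho^{-1}(U)$ and is $\rho$-exceptional. Taking $K_S=F$ we
find
\[
K_D=\rho_*F=0,\qquad K_S=\rho^*K_D+F .
\]
Therefore $D$ has trivial canonical class and canonical singularities.
\end{proof}

\begin{example}
Let $X=\pp(1,1,1,1,1,2)$ and $A=\Theta\cap M$, one of the non-reflexive cases
considered in \cite[\S 2.4]{ACG}. The hypersurface $D$ has degree $7$ and is not
Cartier. We may take for $Y$ the star subdivision at
$v=\frac12(n_1+\dots+n_5)=-n_6$: the monomials $x_j^7$ and $x_jx_6^3$, with
$j\leq5$, compute $h$ on its ten maximal cones. As $h(v)=-2$, we get
$E=B_v\cong\pp^4$, and $F$ is a hyperplane of $B_v$. So $D$ has exactly one
singular point, which is resolved by a divisor of discrepancy one.
\end{example}

The hypothesis on $\Delta$ cannot be weakened. A converse to Theorem \ref{cy}
is discussed in \cite[Remark 2.9]{ACG} under a conjectural form of adjunction.
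For the Calabi-Yau property no conjecture is needed, since one can use
\eqref{adj} as in Khovanski\u{\i}'s computation of the geometric genus
\cite{Kh78}.

\begin{proposition}
Let $A\subseteq\Theta\cap M$ be nonempty. If the general hypersurface $D$ with
support $A$ is a Calabi-Yau variety, then the origin is an interior point of
$\Delta$.
\end{proposition}

\begin{proof}
The construction in \S\ref{model} holds for any $A$. The smooth projective
models of $D$ have geometric genus one, so $D$ is not one of the rational
varieties $D_i$ and it meets $T$. Hence $S$ is such a model and
$H^0(S,\Osh_S(E))\neq0$. Since $H^1(Y,\Osh_Y(K_Y))=0$, sequence \eqref{adj}
shows that $\Osh_Y(E)$ has a nonzero section, which can be taken to be a
character $\chi^m$. This means that $\langle m,v\rangle\geq 1+h(v)$ for all
generators $v$. In particular $\langle m,n_i\rangle\geq0$ for all $i$, so $m=0$
because $\Sigma$ is complete. Thus $h(v)\leq-1$ for all $v$. Being linear on the
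cones of the fan of $Y$, the function $h$ is negative on
$N_\rr\setminus\{0\}$, which is the claim.
\end{proof}

\end{document}
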